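# Quantifying over Connected Sets in Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadic Second-Order Logic (MSO) can quantify over sets that are scattered across a structure. We study the fragment ConMSO, in which only connected sets are allowed. On trees, it is the Monadic Tree Logic of Benerecetti, Bozzelli, Mogavero, and Peron. We prove that, in finite connected structures without long paths of degree-two elements, one fixed formula defines every set from a constant number of connected sets. Hence MSO translates into ConMSO in linear time. Under the same condition on paths, the collapse also holds for weak MSO on infinite structures, and for MSO with edge quantifiers on countable bridgeless graphs. Over all finite structures, ConMSO defines exactly the MSO properties that do no modular counting along such paths. This extends the McNaughton–Papert theorem from words to arbitrary finite structures. The condition is decidable when tree-width is bounded.

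## I. Introduction

*Monadic Second-Order Logic* (MSO) is the reference language for regular properties of words [5], trees [17], and graphs [8]. A classic way to understand its power is to keep the syntax and narrow the range of the set variables. Finite sets give *Weak MSO* (WMSO). Paths give *Monadic Path Logic* (MPL), the counterpart of CTL\* [10], [15]. Chains and antichains give the logics of Thomas [20].

Benerecetti, Bozzelli, Mogavero, and Peron [1] added *Monadic Tree Logic* (MTL) and its weak variant WMTL, whose variables range over subtrees. They observed that many temporal and strategic properties have connected witnesses. They also separated MTL from MSO, by showing that it is no stronger than First-Order Logic (FO) on chains. Behind their work lies a question that makes sense for every structure: what does MSO gain from quantifying over disconnected sets?

We answer this question for all finite structures. Let ConMSO be MSO with set variables ranging over the connected sets of the Gaifman graph. Call a path *bare* if all its vertices have degree two. We show that the only gain is modular counting along bare paths.

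The core of the paper is a coding theorem. For each $L$, there is a single ConMSO formula that defines every set from $5L+18$ connected sets, in every finite connected structure whose bare paths have at most $L$ vertices (Theorem 1). No assumption on degree, width, or density is needed. For instance, MSO and ConMSO coincide on the connected graphs of minimum degree three. We obtain similar collapses on infinite structures, for weak quantification (Theorem 2) and for edge quantification on bridgeless graphs (Theorem 3). We then prove that an MSO property of finite structures is definable in ConMSO if and only if it is *non-counting* (Theorem 4). This can be decided on structures of bounded tree-width (Theorem 5).

The closest earlier result is due to Potthoff and Thomas [16], who proved that antichain quantification captures MSO on finite ordered trees without unary symbols. They store inner nodes in leaves by means of the sibling order. A graph offers neither such an order nor, in general, a definable spanning tree. We replace the spanning tree with the dominator tree of a minimum connected dominating set, and the order with the evaluation of an and/or game.

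Connected graphs without vertices of degree two are known to have spanning trees with many leaves, and so exponentially many connected sets [11], [12]. Our exchange argument is in the style of that literature, but counting alone gives no definable decoding. Moving sets along definable functions is the method used by Courcelle [7] and Blumensath [2] to eliminate edge quantifiers on sparse graphs. Other logics between FO and MSO on graphs include separator logic [3], [18] and low rank MSO [4]. For separator logic, Bojańczyk [3] proved a Schützenberger theorem on graphs of bounded path-width.

The last part of the paper returns to temporal logics. We answer negatively two questions of [1]: whether MPL subsumes WMTL on finitely-branching trees, and whether the one-step graded μ-calculi are complete for MTL and WMTL. We also identify the bisimulation-invariant fragment of ConMSO over finite systems. We do not determine the power of unrestricted MTL on infinite trees.

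## II. Background

**Structures.** Signatures are finite and relational, with positive arities. The *Gaifman graph* of a structure joins two distinct elements if they occur in a common tuple. Graph terminology applied to a structure refers to this graph. A set is *connected* if it is non-empty and induces a connected subgraph. A path is *bare* if each of its vertices has degree exactly two in the whole graph.

A graph or structure is *$L$-reduced* if it is connected, has at least two elements, and has no bare path with more than $L$ vertices.

**Trees.** A rooted tree is given by its ancestor order $\preceq$, with the root as least element. A node is a *leaf*, *unary*, or *branching* if it has zero, one, or more children. A *Kripke tree* is a tree without leaves whose nodes are labelled by sets of atomic propositions. As a structure, it is presented by its child relation and its labels.

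**Relative expressiveness.** Over a given class of structures, $\mathcal L\le\mathcal L'$ means that every sentence of $\mathcal L$ has an equivalent in $\mathcal L'$. We write $\mathcal L\equiv\mathcal L'$ if this holds in both directions.

**Classical tools.** We use the following facts; see also [8], [13].

- **(T1)** [14], [19] Let $\approx$ be a congruence of finite index on $\Gamma^*$. If, for some $N$, we have $u^N\approx u^{N+1}$ for all words $u$, then every class is definable in FO with order. Moreover, for $N\ge 2^k$, the words $u^N$ and $u^{N+1}$ satisfy the same FO sentences of quantifier rank $k$.
- **(T2)** There are finitely many MSO types of each quantifier rank. The rank-$q$ type of a disjoint union is determined by those of its parts. Redefining the relations by quantifier-free formulas preserves equality of rank-$q$ types.
- **(T3)** An *MSO transduction* guesses some sets, takes a fixed number of copies of its input, and defines its output by MSO formulas. For every MSO sentence $\varphi$, one can compute an MSO sentence stating that some output satisfies $\varphi$.

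## III. Connected Monadic Logic

After defining the logics, we prove the coding theorem in Sections III-B and III-C. Sections III-D and III-E treat infinite structures, and Section III-F removes the bound on bare paths. Table I summarises the results.

| Structures | Result | Reference |
|---|---|---|
| finite, $L$-reduced | ConMSO ≡ MSO | Corollary 1 |
| arbitrary, $L$-reduced | WConMSO ≡ WMSO | Theorem 2 |
| countable bridgeless $L$-reduced graphs, with edge quantifiers | ConMSO ≡ MSO | Theorem 3 |
| all finite structures | ConMSO ≡ non-counting MSO | Theorem 4 |

*Table I. Expressiveness of connected quantification.*

### A. The Logics

**Definition 1.** ConMSO has the syntax of MSO, and its set variables range over connected sets. In the weak variant WConMSO, they range over finite connected sets.

The connected sets of a Kripke tree are its subtrees. Also, $x\preceq y$ holds iff every finite connected set containing the root and $y$ contains $x$. On Kripke trees, ConMSO and WConMSO are therefore the logics MTL and WMTL of [1].

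**Definition 2.** A ConMSO formula $\delta(x,\bar Z)$ *codes* a set $X$ in a structure if $X=\{a : \delta(a,\bar Z)\}$ for some tuple $\bar Z$ of connected sets.

Suppose that one formula $\delta$ codes every set in every structure of a class. We can then translate MSO into ConMSO over that class, in linear time. Replace each quantifier $\exists X$ by $\exists\bar Z_X$, and each atom $x\in X$ by $\delta(x,\bar Z_X)$. This is correct because every tuple defines a set and every set is defined by a tuple. The converse translation always exists, since MSO expresses connectedness.

### B. Coding Sets by Leaves

We begin with unordered trees. *Leaf logic* is MSO over finite rooted trees, with the order $\preceq$, in which set variables range over the sets of leaves, including the empty one.

**Lemma 1.** *There is a formula $\theta(x,Y_0,Y_1,Y_2,Y_3)$ of leaf logic with the following property. In a finite rooted tree without unary nodes, every set $X$ of nodes is defined by $\theta$ from some four sets of leaves.*

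*Proof.* Write $\ell\wedge v$ for the deepest common ancestor of $\ell$ and $v$. Every strict ancestor of $v$ is branching, so it has the form $\ell\wedge v$ for some leaf $\ell$. Leaf logic can thus quantify over all sets of strict ancestors of $v$. In particular, it can express that $v$ has even depth.

A set $Y$ of leaves gives every node a *value*. A leaf has value 1 if it belongs to $Y$, and 0 otherwise. An inner node takes the maximum of the values of its children if its depth is even, and the minimum if its depth is odd.

Values are definable in leaf logic. Indeed, $v$ has value 1 iff there is a non-empty set $W\subseteq Y$ of leaves below $v$ such that the set
$$S=\{u : v\preceq u\preceq\ell\text{ for some }\ell\in W\}$$
contains all children of each of its nodes of odd depth. If $W$ exists, a bottom-up induction shows that every node of $S$ has value 1. Conversely, if $v$ has value 1, let $W$ consist of the leaves reachable from $v$ by descending through nodes of value 1.

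Call an inner node *split* if its children do not all have the same value. Call it *flexible* if it has even depth and value 1, or odd depth and value 0. Values can be chosen top-down, as follows. Any inner node may pass its own value to all its children. A flexible node may instead give its children any non-constant assignment. The values obtained in this way are exactly those induced by the resulting set of leaves of value 1. Note that an inner child of a non-flexible node is flexible.

Call a node *high* if it is inner and has no leaf child. For $j\in\{0,1\}$, let $X_j$ consist of the high nodes of $X$ whose depth has parity $j$. We choose values top-down, starting with 0 at the root. A node is made split exactly when it is flexible and either it or its parent belongs to $X_j$. Let $Y_j$ be the resulting set of leaves of value 1.

For a high node $v$ whose depth has parity $j$, we claim that
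$$v\in X_j\iff v\text{ or a child of }v\text{ is split under }Y_j .$$
Let $v\in X_j$. If $v$ is flexible, it is split. Otherwise its children are inner and flexible, so they are split. Now let $v\notin X_j$. The parent and the children of $v$ have the other parity, so they are not in $X_j$ either. Hence neither $v$ nor any of its children is split. This proves the claim.

Finally, let $Y_2$ consist of the leaves in $X$, and $Y_3$ of the leaves whose parent is in $X$. The formula $\theta$ says that $x\in Y_2$, or $x$ has a child in $Y_3$, or $x$ is high and satisfies the right-hand side of the claim for the parity $j$ of its depth. ∎

### C. Expressiveness over Finite Reduced Structures

Fix a finite $L$-reduced graph $G$ with vertex set $V$. A set $D\subseteq V$ is *dominating* if every vertex outside $D$ has a neighbour in $D$. Choose a connected dominating set $D$ of minimum size, and a vertex $r\in D$. Every superset of $D$ is connected, so the subsets of $V\setminus D$ are easy to code. The task is to code the subsets of $D$.

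For $u,v\in D$, write $u\preceq v$ if every connected subset of $D$ containing $r$ and $v$ contains $u$. Equivalently, every path from $r$ to $v$ inside $D$ visits $u$. This is the classic *dominator tree* of the subgraph induced by $D$, with root $r$. Its order is definable in ConMSO from $D$ and $\{r\}$. In this section, parents, children, and leaves refer to this tree. Put
$$C(u)=\{v\in D : u\preceq v\}.$$

**Lemma 2.** *For every $u\in D$, the following hold.*

1. *The set $D\setminus C(u)$ is empty or connected.*
2. *No vertex of $C(u)$ other than $u$ has a neighbour in $D\setminus C(u)$.*
3. *The set $C(u)$ is connected.*
4. *If $v$ is the only child of $u$, then $uv$ is an edge, and it is the only edge between $C(v)$ and $D\setminus C(v)$.*

*Proof.* Each $x\in D\setminus C(u)$ is reached from $r$ by a path inside $D$ that avoids $u$. All vertices of this path lie outside $C(u)$, which gives Item 1. The path extends to any neighbour of $x$ in $D\setminus\{u\}$, which gives Item 2. By Item 2, a path inside $D$ from a vertex of $C(u)$ to $u$ stays in $C(u)$ until it reaches $u$. This gives Item 3.

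For Item 4, note that $C(u)=\{u\}\cup C(v)$. Since $D$ is connected, some edge joins $C(v)$ to $D\setminus C(v)$. By Item 2 for $v$, any such edge has $v$ as an endpoint. By Item 2 for $u$, its other endpoint lies in $C(u)$, and so it is $u$. ∎

We now transfer information from $V\setminus D$ to $D$. For $w\notin D$, let $f(w)$ be the $\preceq$-least neighbour of $w$ in $D$, if a least one exists. The partial function $f$ is definable from $D$ and $\{r\}$. Let $F$ be its image. The minimality of $D$ forces $F$ to be large.

**Lemma 3.**

1. *Every leaf belongs to $F$.*
2. *Let $b$ be the only child of $a$, and let $c$ be the only child of $b$. If $c$ has a neighbour outside $D$, then one of $a,b,c$ belongs to $F$.*

*Proof.* Let $v$ be a leaf. If $D=\{v\}$, then $f(w)=v$ for any other vertex $w$. Otherwise $D\setminus\{v\}$ is connected, by Lemma 2(1), and contains a neighbour of $v$. By minimality, it is not dominating. Hence $v$ is the only neighbour in $D$ of some $w\notin D$, and $f(w)=v$.

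For Item 2, suppose that $a,b,c\notin F$, and let $w\notin D$ be a neighbour of $c$. We have $C(a)=\{a,b\}\cup C(c)$. If all neighbours of $w$ in $D$ were in $C(a)$, then $f(w)$ would be the first of $a,b,c$ adjacent to $w$. So $w$ has a neighbour in $D\setminus C(a)$. By Lemma 2(1,3), the set
$$D'=(D\setminus C(a))\cup\{w\}\cup C(c)$$
is connected. It has $|D|-1$ elements.

We check that $D'$ is dominating. The vertex $b$ is adjacent to $c$, by Lemma 2(4). The vertex $a$ has a neighbour in $D\setminus C(a)$, by Lemma 2(2) and the connectedness of $D$. Finally, let $w'\notin D\cup\{w\}$. If $w'$ had no neighbour in $D'$, all its neighbours in $D$ would lie in $\{a,b\}$. Then $f(w')\in\{a,b\}$, which we excluded. So $D'$ contradicts the minimality of $D$. ∎

Combining these lemmata gives the coding theorem.

**Theorem 1.** *For every $L$, there is a ConMSO formula $\delta_L$, with $5L+18$ set parameters, that codes every set in every finite $L$-reduced structure. It refers only to adjacency in the Gaifman graph.*

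*Proof.* Two of the parameters are $D$ and $\{r\}$. A set $X\subseteq V\setminus D$ is recovered from the connected set $D\cup X$. A set $X\subseteq F$ is recovered from the connected set $D\cup f^{-1}(X)$, by applying $f$.

Let $U$ consist of the nodes of the dominator tree that are not unary. Ordered by $\preceq$, it is a rooted tree with the same leaves and with no unary nodes. We interpret the formula $\theta$ of Lemma 1 in this tree. Each variable $Y$ for a set of leaves, free or bound, is replaced by a variable $Z$ for a connected set. The atom $y\in Y$ becomes
$$\text{“}y\text{ is a leaf and }y=f(w)\text{ for some }w\in Z\text{”}.$$
Every connected set represents a set of leaves. By Lemma 3(1), every set $Y$ of leaves is represented, namely by $D\cup f^{-1}(Y)$. Thus four further parameters code any subset of $U$, and five code any subset of $F\cup U$.

Let $p$ be the parent function. We claim that every $v\in D$ equals $p^i(y)$ for some $y\in F\cup U$ and some $0\le i\le L+2$. Otherwise there are unary nodes $v=v_0,v_1,\dots,v_{L+2}$ outside $F$, each after the first being the only child of its predecessor. Let $2\le i\le L+2$. By Lemma 2(4), the neighbours of $v_i$ in $D$ are exactly its parent and its child. By Lemma 3(2), it has no neighbour outside $D$. So $v_2,\dots,v_{L+2}$ is a bare path with $L+1$ vertices, a contradiction.

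For an arbitrary $X\subseteq V$, put $X_i=\{y\in F\cup U : p^i(y)\in X\}$. By the claim,
$$X=(X\setminus D)\cup\bigcup_{i=0}^{L+2}p^i(X_i).$$
Each $p^i$ is definable, so this equation gives $\delta_L$. The number of parameters is $2+1+5(L+3)$. ∎

**Corollary 1.** *For every $L$, ConMSO ≡ MSO over finite $L$-reduced structures, with linear-time translations in both directions.*

In particular, on any class of finite $L$-reduced structures, the two logics have the same complexity of satisfiability and of model checking.

### D. Expressiveness under Weak Quantifications

To code a finite set in an infinite structure, we enclose it in a finite reduced subgraph.

**Lemma 4.** *In an $L$-reduced graph $G$, every finite set $X$ is contained in a finite set $K$ that induces a $(2L+6)$-reduced subgraph.*

*Proof.* Take a finite connected set $K_0\supseteq X$ with at least two elements. Obtain $K$ by including, for each $v\in K_0$, three neighbours of $v$, or all of them if there are fewer. A vertex of $K_0$ that has degree two in $G[K]$ then has degree two in $G$.

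Let $P$ be a bare path of $G[K]$, and consider the maximal subpaths of $P$ contained in $K_0$. If one of them contains neither end of $P$, it is all of $K_0$, by connectedness. So there are at most two such subpaths. Each is bare in $G$ and has at most $L$ vertices. Every other vertex of $P$ has a neighbour in $K_0$, so it is an end of $P$ or lies next to one of these subpaths. Hence $P$ has at most $2L+6$ vertices. ∎

Add $K$ as a parameter of $\delta_{2L+6}$, relativise all quantifiers to $K$, and require $x\in K$. Under the weak semantics, the resulting formula defines only finite sets. By Theorem 1 and Lemma 4, it defines all of them. We obtain the following.

**Theorem 2.** *For every $L$, WConMSO ≡ WMSO over $L$-reduced structures of any cardinality, with linear-time translations.*

### E. Expressiveness over Infinite Graphs

We now allow infinite sets. The *incidence structure* of a graph has the vertices and the edges as its elements, and relates each edge to its two endpoints. MSO over this structure is MSO with edge quantifiers. A connected subgraph, viewed as a set of vertices and edges, is a connected set. A graph is *bridgeless* if every edge lies on a cycle.

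The next proof uses a variant of the classic ear decomposition.

**Theorem 3.** *For every $L$, ConMSO ≡ MSO over the incidence structures of countable bridgeless $L$-reduced graphs, with linear-time translations.*

*Proof.* We show that one formula codes all sets. By Jung's theorem [9], a countable connected graph has a *normal* spanning tree $T$. This is a rooted spanning tree in which the endpoints of every edge of the graph are comparable. Let $r$ be its root. As in Section III-C, the tree order is definable from the parameters $T$ and $\{r\}$. So are the parent function $p$ and the two functions sending an edge to its upper and its lower endpoint.

Let $v\ne r$. The edge from $v$ to its parent is not a bridge, so some edge $e_v$ outside $T$ leaves the subtree of $v$. By normality, $e_v$ joins a vertex $w_v\succeq v$ to a strict ancestor of $v$. Let $P_v$ be the tree path from $v$ to $w_v$.

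Define the *starting* vertices recursively. Every child of $r$ is starting. If $v$ is starting, so is every vertex outside $P_v$ whose parent lies on $P_v$. By induction on depth, the paths $P_v$ of the starting vertices partition the vertices other than $r$.

Let $S$ be the spanning subgraph formed by these paths and their edges $e_v$. The edge $e_v$ joins $P_v$ to $r$ or to a path that starts strictly above $v$. Hence $S$ is connected.

Let $B$ consist of the edges that are missing from $T$ or from $S$. Adding edges to $T$ or to $S$ preserves connectedness. So every subset of $B$ is coded by $T$, $S$, and two further connected sets. Through the two endpoint functions, we can also code every subset of the set $A$ of endpoints of edges in $B$.

Consider a vertex $u\notin A$. All its edges belong to $T$. None of its children is starting, since the edge from a starting vertex to its parent is missing from $S$. Hence $u\neq r$, and $u$ has at most one child. As the graph is bridgeless, $u$ has exactly one child and degree two.

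Since the graph is $L$-reduced, descending from any vertex therefore leads to $A$ within $L$ steps. So every set of vertices has the form $\bigcup_{i=0}^{L}p^i(A_i)$ with $A_i\subseteq A$, and can be coded. Finally, an edge outside $T$ belongs to $B$, and an edge of $T$ is determined by its lower endpoint. Thus every set of edges can be coded too. ∎

### F. Expressiveness over All Finite Structures

A long bare path carries a word. We first make this precise for an arbitrary signature.

A *letter* is a set of atomic relational formulas in the variables $x,y$, all of which mention $y$, and at least one of which also mentions $x$. It describes an element $y$ together with its attachment to a predecessor $x$. Let $\Gamma$ be the finite set of letters. The *link* of a pair $(s,t)$ of elements is the set of atomic relational formulas that mention both $x$ and $y$ and hold of $(s,t)$.

A *site* $C=(\mathfrak B,s,t)$ is a finite structure with two adjacent elements, such that no tuple contains $s$, $t$, and a third element. For $u=u_1\cdots u_n\in\Gamma^*$, the structure $C[u]$ is built as follows.

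- Put $b_0=s$, and add new elements $b_1,\dots,b_n$.
- Make the formulas of $u_i$ true of $(b_{i-1},b_i)$.
- In every tuple of $\mathfrak B$ containing both $s$ and $t$, replace $s$ by $b_n$.

In the Gaifman graph, this subdivides the edge $st$. For every site $C$ and all words $v,w$, there is a site $C'$ such that
$$C[vuw]\cong C'[u]\quad\text{for all words }u. \tag{1}$$
Indeed, take $C[vw]$ with the edge at the boundary between $v$ and $w$.

**Definition 3.** A sentence $\varphi$ is *non-counting* if there is $N$ such that, for all sites $C$ and words $u$,
$$C[u^N]\models\varphi\iff C[u^{N+1}]\models\varphi .$$

A connected set meets a bare path in at most two intervals. This gives the following, by a game argument spelled out in Appendix A.

**Lemma 5.** *Every ConMSO sentence is non-counting.*

For the converse, we compress long bare paths and apply Corollary 1.

**Lemma 6.** *Every non-counting MSO sentence $\varphi$ is equivalent, over finite connected structures, to a ConMSO sentence.*

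*Proof.* Let $q$ be the quantifier rank of $\varphi$.

*Classifying words.* Write $u\approx v$ if $C[u]$ and $C[v]$ agree on $\varphi$ for every site $C$. By (1), this is a congruence. For a fixed site and non-empty $u$, the structure $C[u]$ is defined by quantifier-free formulas from the disjoint union of the site and the word $u$. Here the word is given with its successor relation and its first and last positions. By (T2), ordered words with the same MSO type of rank $q+1$ are equivalent, so $\approx$ has finite index.

Since $\varphi$ is non-counting, (T1) shows that every class $m$ of $\approx$ is FO-definable. Fix a representative $w_m$ of each class.

*Compressing the structure.* There are finitely many one-element structures, each described by an FO sentence. So let $\mathfrak A$ be connected, with at least two elements, and choose any element $z$. Call an element *major* if it is $z$ or its degree is not two.

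Deleting the major elements leaves disjoint paths $c_1,\dots,c_n$. When $n\ge3$, call $c_2,\dots,c_{n-1}$ a *segment*, with *ends* $c_1$ and $c_n$. An element lies in a segment iff it is neither major nor adjacent to a major element. This is an FO condition with parameter $z$.

Let $s,t$ be the ends of a segment, in either order. They are not adjacent, and no element of the segment lies in a triangle. Hence $\mathfrak A\cong C[u]$, where $u$ is the word carried by the segment from $s$ to $t$. The site $C$ is obtained by deleting the segment and giving $(s,t)$ the link $e$ that joined its last element to $t$.

Let $\mathfrak A^\circ$ be the structure obtained by deleting all segments and adding binary relations $R_{m,e}$. Here $R_{m,e}(s,t)$ holds if $s,t$ are the ends of a segment whose word, read from $s$, has class $m$ and whose final link is $e$. In the Gaifman graph, each segment has become an edge. A bare path of $\mathfrak A^\circ$ consists of at most $z$ and two pieces with at most two vertices each. So $\mathfrak A^\circ$ is $5$-reduced.

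Consider the following operation on $\mathfrak A^\circ$. Choose one end $s$ of each former segment. Replace the edge $R_{m,e}(s,t)$ by a path that carries $w_m$ and has final link $e$, and drop the auxiliary relations. The result arises from $\mathfrak A$ by finitely many replacements of a word by an equivalent one. It therefore agrees with $\mathfrak A$ on $\varphi$.

Each element is an end of at most one segment, so the new elements can be taken to be copies of $s$. The operation is thus an MSO transduction. By (T3) and Corollary 1, there is a ConMSO sentence $\psi^\circ$ such that, for every choice of $z$,
$$\mathfrak A\models\varphi\iff\mathfrak A^\circ\models\psi^\circ .$$

*Translating back.* It remains to evaluate $\psi^\circ$ inside $\mathfrak A$. The domain of $\mathfrak A^\circ$ is FO-definable from $z$.

The relations $R_{m,e}$ are definable in ConMSO. Given distinct $s,t$ in $\mathfrak A^\circ$, the segment $P$ between them, if any, is the connected set of segment elements that is adjacent to both. For $x,y\in P$, we have $x\le y$ in the order from $s$ iff every connected subset of $P\cup\{s\}$ containing $s$ and $y$ contains $x$. The letter at a position is given by the atomic formulas true of its predecessor and itself, and the link $e$ is read off in the same way. So the FO definition of $m$ can be evaluated on $P$.

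Finally, the connected sets of $\mathfrak A^\circ$ are exactly the non-empty restrictions to $\mathfrak A^\circ$ of the connected sets of $\mathfrak A$. In one direction, add every segment whose two ends lie in the set. In the other, a simple path between elements of $\mathfrak A^\circ$ fully traverses every segment that it enters. Thus $\psi^\circ$ translates into a ConMSO formula with parameter $z$, which we quantify existentially. ∎

It remains to handle disconnected structures.

**Theorem 4.** *A property of finite structures is definable in ConMSO if and only if it is defined by a non-counting MSO sentence.*

*Proof.* One direction is Lemma 5. For the other, let $\varphi$ be a non-counting MSO sentence. For finite connected structures, write $\mathfrak A\sim\mathfrak A'$ if $\mathfrak A\sqcup\mathfrak D$ and $\mathfrak A'\sqcup\mathfrak D$ agree on $\varphi$ for every finite, possibly empty, $\mathfrak D$. By (T2), there are finitely many classes, and each is MSO-definable.

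Each class is non-counting. Indeed, inserting a word does not affect connectedness, and adding $\mathfrak D$ to a site gives a site. By Lemma 6, each class is defined among connected structures by a ConMSO sentence. Relativising this sentence to the component of an element, ConMSO can say that at least $n$ components belong to a given class, for each fixed $n$.

Components can be replaced one at a time by fixed representatives of their classes, without changing the truth of $\varphi$. So $\varphi$ depends only on the number of components in each class. An MSO sentence cannot distinguish sufficiently large finite sets without structure. By (T3), the same holds for sufficiently large numbers of copies of a fixed structure. Hence these numbers matter only up to a threshold, and $\varphi$ is equivalent to a Boolean combination of the statements above. ∎

On words, ConMSO is FO with order, and Theorem 4 becomes the McNaughton–Papert theorem. As in that case, the characterisation is effective wherever we can reason about MSO. The proof is in Appendix B.

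**Theorem 5.** *Given $k\geq1$ and an MSO sentence, it is decidable whether the sentence has a ConMSO equivalent over the finite structures of tree-width at most $k$. Over all finite structures, the problem is undecidable.*

## IV. Connections with Temporal Logics

### A. Kripke Trees

A Kripke tree in which every node has at least two children is $1$-reduced. Theorem 2 therefore gives the following, with no bound on the branching degree.

**Corollary 2.** *WMTL ≡ WMSO over Kripke trees without unary nodes.*

So the separation of WMTL from WMSO in [1] depends on the presence of unary nodes.

That paper introduces the *one-step graded μ-calculus*, in which at most one modality separates a fixpoint variable from its binder. We use four of its results.

- MPL is equivalent to CTL\* extended with the operators $\mathsf D^n\psi$, meaning "at least $n$ children satisfy $\psi$".
- The one-step calculus and MPL are subsumed by MTL.
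- On infinite chains, MTL is equivalent to FO.
- On finitely-branching trees, WMTL ≤ MTL and MPL ≰ WMTL.

**Corollary 3.** *On finitely-branching Kripke trees, some WMTL property is definable neither in MPL nor in the one-step graded μ-calculus. Hence WMTL and MPL are incomparable. Moreover, the one-step calculus is incomplete for MTL, and its alternation-free fragment is incomplete for WMTL.*

*Proof.* Consider the property that every node has exactly two children and every node labelled by $a$ has even depth. It is definable in WMSO, and its first part is first-order. By Corollary 2, it is definable in WMTL.

For an infinite word $w$, let $T_w$ be the complete binary tree whose nodes at depth $i$ carry the label $w(i)$. In $T_w$, nodes of equal depth satisfy the same state formulas, and all fixpoint approximants are unions of levels. So "at least $n$ children satisfy $\psi$" is true for $n=0$, is false for $n\ge3$, and otherwise means "some child satisfies $\psi$". The dual modalities behave dually.

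Make these replacements in a counting CTL\* formula or a one-step formula $\varphi$. We get a formula of the same logic that holds on the chain $w$ iff $\varphi$ holds on $T_w$. Thus $\{w : T_w\models\varphi\}$ is FO-definable. But the set of words in which $a$ occurs only at even positions is not FO-definable [21]. ∎

### B. Finite Kripke Structures

We view a finite Kripke structure as a relational structure in which a unary predicate marks exactly one initial state. Colcombet, Doumane, and Kuperberg [6] proved that, over finite systems, the bisimulation-invariant MSO properties are exactly those of the modal μ-calculus. Together with Theorem 4, this gives the following.

**Corollary 4.** *Over finite Kripke structures, the bisimulation-invariant properties definable in ConMSO are exactly the non-counting properties definable in the modal μ-calculus.*

The formula $\nu X.(p\wedge\Diamond\Diamond X)$ is the example used in [1] to illustrate disconnected witnesses. By Corollary 1, this formula, like every μ-calculus formula, can be expressed with connected quantifiers on finite $L$-reduced systems.

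## V. Discussion

On finite structures, we have determined what is lost when the quantifiers of MSO are restricted to connected sets. All that is lost is modular counting along bare paths. When such paths are short, the restriction does not even affect the size of formulas by more than a constant factor.

For infinite sets, our results are partial, and the coding method has a real limit. Given finitely many subtrees of the unlabelled infinite binary tree, there is a node $v$ such that each of them contains either all or none of the nodes below $v$. Swapping the two subtrees under $v$ preserves these parameters. So they cannot define a set containing exactly one child of every node, and the coding in Theorem 3 fails if bridges are allowed. This argument concerns codings only, and does not separate the two logics at the level of sentences. We also do not know whether Theorem 3 has an analogue for vertex quantifiers on countable 2-connected graphs.

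## References

[1] M. Benerecetti, L. Bozzelli, F. Mogavero, and A. Peron, "Quantifying over trees in monadic second-order logic," LICS, 2023. arXiv:2304.11613.

[2] A. Blumensath, "Guarded second-order logic, spanning trees, and network flows," *Log. Methods Comput. Sci.*, 2010. arXiv:0910.3085.

[3] M. Bojańczyk, "Separator logic and star-free expressions for graphs," arXiv:2107.13953, 2021.

[4] M. Bojańczyk, M. Pilipczuk, W. Przybyszewski, M. Sokołowski, and G. Stamoulis, "Low rank MSO," arXiv:2502.08476, 2025.

[5] J. R. Büchi, "Weak second-order arithmetic and finite automata," *Z. Math. Logik Grundlagen Math.*, vol. 6, 1960.

[6] T. Colcombet, A. Doumane, and D. Kuperberg, "Tree algebras and bisimulation-invariant MSO on finite graphs," ICALP, 2025.

[7] B. Courcelle, "The monadic second-order logic of graphs XIV: Uniformly sparse graphs and edge set quantifications," *Theor. Comput. Sci.*, vol. 299, 2003.

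[8] B. Courcelle and J. Engelfriet, *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.

[9] R. Diestel, *Graph Theory*, 5th ed., Chapter 8. Springer, 2017.

[10] T. Hafer and W. Thomas, "Computation tree logic CTL\* and path quantifiers in the monadic theory of the binary tree," ICALP, 1987.

[11] J. Haslegrave, "The number and average size of connected sets in graphs with degree constraints," arXiv:2105.13332, 2021.

[12] D. J. Kleitman and D. B. West, "Spanning trees with many leaves," *SIAM J. Discrete Math.*, vol. 4, 1991.

[13] L. Libkin, *Elements of Finite Model Theory*. Springer, 2004.

[14] R. McNaughton and S. Papert, *Counter-Free Automata*. MIT Press, 1971.

[15] F. Moller and A. Rabinovich, "Counting on CTL\*: On the expressive power of monadic path logic," *Inf. Comput.*, vol. 184, 2003.

[16] A. Potthoff and W. Thomas, "Regular tree languages without unary symbols are star-free," FCT, 1993.

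[17] M. O. Rabin, "Decidability of second-order theories and automata on infinite trees," *Trans. Amer. Math. Soc.*, vol. 141, 1969.

[18] N. Schirrmacher, S. Siebertz, and A. Vigny, "First-order logic with connectivity operators," arXiv:2107.05928, 2021.

[19] M. P. Schützenberger, "On finite monoids having only trivial subgroups," *Inf. Control*, vol. 8, 1965.

[20] W. Thomas, "Logical aspects in the study of tree languages," CAAP, 1984.

[21] P. Wolper, "Temporal logic can be more expressive," *Inf. Control*, vol. 56, 1983.

## Appendix

### A. Proof of Lemma 5

Let the sentence have quantifier rank $q$, and put $N=2^{4q+1}$. Fix a site $C=(\mathfrak B,s,t)$ and a non-empty word $u$; the empty word is trivial. By (T1), Duplicator wins the first-order Ehrenfeucht–Fraïssé game with $4q+1$ rounds on $u^N$ and $u^{N+1}$.

We give her a strategy for the $q$-round game on $C[u^N]$ and $C[u^{N+1}]$ in which set moves choose connected sets. Each round uses at most four rounds of the word game. One round therefore always remains. Consequently, corresponding positions agree on order, letters, successorship, and being first or last.

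An element of $\mathfrak B$ is answered by itself, and an inserted element is answered through the word game.

Now suppose that Spoiler chooses a connected set $Z$. If a maximal interval of $Z$ on the inserted path contains neither end of that path, it is all of $Z$. So there are at most two maximal intervals. Duplicator submits their endpoints to the word game. Her answer $Z'$ consists of the elements of $Z$ in $\mathfrak B$ and the intervals delimited by the replies.

These intervals are again maximal, and they touch the same ends of the path as the original ones. Contracting each interval to a vertex thus turns the subgraphs induced by $Z$ and $Z'$ into isomorphic graphs. So $Z'$ is connected.

At the end of the game, tuples inside $\mathfrak B$ agree in the two structures. Atomic formulas involving inserted elements are determined by letters, successorship, and the first and last positions. Membership of an inserted element in a chosen set is determined by its order relative to the chosen endpoints. Hence Duplicator wins, and the two structures agree on the sentence. ∎

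### B. Proof of Theorem 5

Subdividing an edge does not change tree-width. So $C[u]$ has tree-width at most $k$ iff $C$ does. Having tree-width at most $k$ is expressed by an MSO sentence $\tau_k$, since it is characterised by finitely many excluded minors [8].

Let $\varphi$ have quantifier rank $q$. By Theorem 4, it has a ConMSO equivalent over this class iff $\varphi\wedge\tau_k$ is non-counting. For the "only if" direction, apply Lemma 5 to the equivalent sentence, on the sites of tree-width at most $k$.

Write $u\approx_k v$ if $C[u]$ and $C[v]$ agree on $\varphi$ for all sites of tree-width at most $k$. As in Lemma 6, this is a congruence, and it is coarser than equality of MSO types of rank $q+1$. Using finite automata, compute a list of words containing a representative of each such type, and let $N$ be its length.

The quotient by $\approx_k$ is a monoid with at most $N$ elements. If the powers of an element of this monoid eventually stabilise, they do so by exponent $N$. So $\varphi\wedge\tau_k$ is non-counting iff $u^N\approx_k u^{N+1}$ for each listed word $u$.

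For fixed $u$, (T3) turns this condition into the validity of an MSO sentence over the finite structures of tree-width at most $k$ with two marked elements. That problem is decidable [8].

For undecidability, let $\chi$ be an FO sentence about a binary relation, and let $P$ be a fresh unary predicate. Let $\varphi_\chi$ say that the complement of $P$ is non-empty and satisfies $\chi$, and that $P$ induces a bipartite graph.

If $\chi$ has no finite model, then $\varphi_\chi$ is false in all finite structures, so it is definable in ConMSO. Otherwise, add to a finite model of $\chi$ a disjoint triangle labelled by $P$. Subdividing an edge of the triangle by $n$ elements labelled by $P$ makes $\varphi_\chi$ true exactly when $n$ is odd. By Lemma 5, $\varphi_\chi$ then has no ConMSO equivalent. Undecidability follows from Trakhtenbrot's theorem [13]. ∎
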